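\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inn}[1]{\underline{#1}}
\newcommand{\out}[1]{\overline{#1}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Inner and Outer Rounding Theorems\\
for Lattice Polygonal Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intersection of two polygonal regions with integer vertices usually has
fractional vertices, which must be rounded before it can be reused at the same
precision. Devillers and Guigue showed that it can be rounded inwards with
Hausdorff error less than $\sqrt2$, with no more vertices than before and with
no new concave vertex. They also proved a companion theorem for rounding
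outwards. We give a short proof of both results. The inner rounding is treated
as a relative convex hull, whose minimality yields all the combinatorial
properties. The error bound comes from a single walk along a staircase of
lattice points.

{\bf Keywords:} geometric rounding, lattice polygons, relative convex hull,
digital line
\end{abstract}

\section{Introduction}

Exact arithmetic makes a geometric construction reliable, but coordinates grow
longer when the output of one construction is fed to the next. Rounding to the
integer lattice stops this growth. If vertices are rounded carelessly, however,
edges may cross, convexity may be lost, and the result may lie partly inside and
partly outside the exact object.

For the intersection $P$ of two lattice polygonal regions, Devillers and
Guigue~\cite{dg} defined lattice regions $\inn P\subseteq P\subseteq\out P$ and
bounded their error and their size. Their proof follows each edge of $P$ as it
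is deformed into a polygonal chain. It must show that the chains do not cross,
and then examine the area between each edge and its chain.

The proof given here does not follow edges. We take $\inn P$ to be the smallest
closed set that contains the rounded vertices and is convex relative to $P$, so
that crossings are not an issue. We then show that a point far from the boundary
of $P$ sees a rounded vertex in every half-plane, and hence lies inside
$\inn P$. This takes three short lemmas, which also serve for $\out P$.

Section~\ref{sec:modes} defines the two rounding modes and states the theorems.
Section~\ref{sec:proofs} proves them, using only elementary plane convexity.

\section{Related Work}

\paragraph*{Rounding of arrangements}
The method of Greene and Yao~\cite{gy}, snap rounding~\cite{gm,hobby} and
shortest path rounding~\cite{mil} replace segments by lattice chains without
creating crossings. They do not control to which side an edge moves, so they
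give no inclusion property.

\paragraph*{The proof of Devillers and Guigue}
We know of no earlier proof of the two theorems other than that of~\cite{dg}.
For the inner mode it uses six lemmas. Two of them relate the rounding to a
vertical decomposition of $P$, and two more show that the chains bound a lattice
region. The last two bound the error, by comparing each pocket between an edge
and its chain with the union of the lattice cells inside $P$ and cutting the
pocket into three pieces. The outer mode goes through the pocket analysis again.
We need neither the decomposition nor the pockets.

We do take from~\cite{dg} both constructions and the way of counting the
vertices of $\out P$. We also use their observation that a unit lattice segment,
crossed on the way from a point $p$ to a lattice point $v$, has its ends nearer
to $p$ than $v$ is.

\paragraph*{Relative convex hulls}
These hulls were studied by Sklansky and Kibler~\cite{sk} and
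Toussaint~\cite{tou}, and are the usual model of a taut band inside a polygon.
For simple polygons their vertices are well understood; see~\cite{wr} for a
summary. Lemma~\ref{lem:hull} is a version of this known description that
allows holes and degeneracies.

\paragraph*{Digital geometry}
The staircase in Lemma~\ref{lem:stairs} is the standard (4-connected) digital
line of Reveill\`es~\cite{rev}. Lachaud, Coeurjolly and Roussillon~\cite{lcr}
prove a Hausdorff bound of $\sqrt d$ for the convex hull of \emph{all} lattice
points of a smooth convex body in $\mathbb R^d$. In our problem only one lattice
point per vertex is kept.

\section{Notations and preliminaries}

A \emph{region} is a finite union of compact convex polygons, which may
degenerate to segments or points. We write $P^o$, $\partial P$ and $P^C$ for
the interior, boundary and complement of $P$. The Euclidean Hausdorff distance
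is $d_H$, and $d_\infty$ is the distance in the maximum norm.

Near each of its points, a region coincides with a cone. The point is a
\emph{vertex} if this cone is not a plane, a half-plane or a line. A vertex is
\emph{convex} if its cone is convex, and \emph{reflex} otherwise. Reflex
vertices include the \emph{concave} ones, which have an interior angle greater
than $\pi$, and also pinch points. The number of vertices is $|P|$. The vertices
divide $\partial P$ into \emph{edges}. As in the boundary walk of a degenerate
polygon, a segment with the exterior on both sides counts as two edges, one for
each side.

A \emph{lattice region} has all its vertices in $\mathbb Z^2$. Lattice regions
$A$ and $B$ are convex near each non-lattice point, and hence so is $A\cap B$.
Thus $P=A\cap B$ satisfies
\begin{equation}
\text{every reflex vertex is a lattice point.}\tag{$*$}
\end{equation}

A point $p\in P$ \emph{sees} $q$ if the segment $pq$ lies in $P$. If $p$ sees
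any lattice point, $v_P(p)$ denotes a nearest one, with ties broken arbitrarily.
A set $X\subseteq P$ is \emph{$P$-convex} if it contains every segment of $P$
whose ends are in $X$. The \emph{hull} $\hull S$ of $S\subseteq P$ is the
intersection of all closed $P$-convex sets containing $S$. It is the smallest
such set.

\paragraph*{Slits}
This paragraph is needed only for the outer mode. Let $U$ be a bounded open set
whose boundary is a finite union of segments and points. Near a boundary point,
$U$ consists of sectors. The \emph{cut region} with interior $U$ is obtained by
adding to $U$ one copy of each boundary point for each of its sectors. A copy is
a convex or a reflex vertex if the angle of its sector is less or greater than
$\pi$, respectively. Segments and neighbourhoods are taken in this compact
space, so a segment may run along a slit but may not cross it. As in a region,
every point that is not a reflex vertex has a neighbourhood that is a convex
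planar set. The lemmas below, and their proofs, apply to regions and cut regions
alike.

\section{Rounding Modes}\label{sec:modes}

In this section $P=A\cap B$, where $A$ and $B$ are lattice regions.

\subsection{Inner Mode}

The inner rounding is the hull of the rounded vertices:
\[
\inn P=\hull{S_P},\qquad
S_P=\{v_P(p): p\text{ is a vertex of $P$ that sees a lattice point}\}.
\]
By $(*)$, the set $S_P$ contains all reflex vertices of $P$.

In~\cite{dg} this region is defined by a physical analogy. The boundary of $P$
is made of elastic bands and its vertices are posts. Each post $p$ moves to
$v_P(p)$, and the bands are let go wherever a convex vertex has turned concave.
The hull is the precise form of that description. Indeed, the region $X$
enclosed by the final bands lies in $P$, contains $S_P$ and has its vertices in
$S_P$, so $X\subseteq\hull{S_P}$ by Lemma~\ref{lem:hull} below. Conversely, the
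bands stay attached to the reflex vertices of $P$. A segment of $P$ that left
$X$ and came back would therefore do so across one stretch of band free of such
vertices. That stretch would have a concave vertex, which would have been let
go. So $X$ is $P$-convex and equals $\hull{S_P}$. Our proofs use only the formal
definition.

\begin{theorem}[{\cite[Theorem 1]{dg}}]\label{thm:inner}
For $P=A\cap B$:
\begin{enumerate}
\item[1)] $\inn P$ is a lattice region;
\item[2)] $\inn P\subseteq P$;
\item[3)] $d_H(\inn P^C,(P^o)^C)<\sqrt2$;
\item[4)] $|\inn P|\le |P|$;
\item[5)] every concave vertex of $\inn P$ is a concave vertex of $P$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:inner}. The corollary drawn in~\cite{dg} is
here immediate from $P$-convexity.

\begin{corollary}
The part of $\inn P$ in a convex component of $P$ is convex or empty.
\end{corollary}

\subsection{Outer Mode}

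The \emph{pixel} of a non-lattice vertex $q=(q_1,q_2)$ of $P$ is
$[\lfloor q_1\rfloor,\lceil q_1\rceil]\times
[\lfloor q_2\rfloor,\lceil q_2\rceil]$, which is a unit square or a unit
segment. Let $I$ be the union of the pixels. Following~\cite{dg}, we round the
complement of $P\cup I$ inwards and take the complement of the result.

To keep all sets bounded, fix an axis-parallel lattice square $W$ containing
$P\cup I$ with a margin of at least $3$. Let $R$ be the cut region with interior
$U=W^o\setminus(P\cup I)$. As in~\cite{dg}, all pixel corners are kept as posts,
even where the boundary is straight. So let $S$ consist of $S_R$ and all points
of $R$ located at pixel corners. Taking the hull in $R$, we put
\[
\inn R=\hull S,\qquad \out P=W^o\setminus\inn R^o .
\]

\begin{theorem}[{\cite[Theorem 3]{dg}}]\label{thm:outer}
Let $P=A\cap B$ have $k$ non-lattice vertices, and let $h$ be the number of
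intersecting pairs formed by an edge of $P$ and an edge of $I$. Then:
\begin{enumerate}
\item[1)] $\out P$ is a lattice region;
\item[2)] $\out P\supseteq P$;
\item[3)] $d_H(\out P,P)<\sqrt2$;
\item[4)] $|\out P|\le|P|+3k+h$, and the inequality is strict as soon as some
edge of $P$ has a non-lattice end.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:outer}. In~\cite{dg} the strict inequality is
printed without a proviso, but one is needed: for a lattice region, $k=h=0$ and
$\out P=P$.

Devillers and Guigue finish with a pass that deletes certain concave vertices of
$\out P$. A vertex is deleted only if the topology is unchanged and the triangle
so added has its three corners at distance less than $\sqrt2$ from one edge of
$P$. Since the distance to a segment is a convex function, this pass preserves
all four properties.

\section{Proofs of Properties}\label{sec:proofs}

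\subsection{Inner Intersection}\label{sec:inner}

In the three lemmas, $P$ is any region or cut region, and $S\subseteq P$ is a
finite set containing all its reflex vertices.

\begin{lemma}\label{lem:hull}
The hull $\hull S$ is a region with all its vertices in $S$, and it contains
every region $Y\subseteq P$ with all its vertices in $S$.
\end{lemma}

\begin{proof}
Let $X=\hull S$ and $x\in\partial X\setminus S$. For small $\varepsilon$, the
closed $\varepsilon$-neighbourhood $D$ of $x$ in $P$ is convex and misses $S$.
Then $X\cap D$ is convex. Let $C\subseteq X\cap D$ be the convex hull of the
points of $X\cap D$ at distance exactly $\varepsilon$ from $x$.

The set $X'=(X\setminus D)\cup C$ is closed and contains $S$. It is also
$P$-convex, because a segment of $P$ with ends in $X'$ lies in $X$, and its part
in $D$ has both ends in $C$. By minimality $X'=X$, that is, $X\cap D=C$.

So $x$ is a boundary point of the convex set $X\cap D$ but not an extreme point.
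Hence $X$ is a half-plane or a line near $x$. Thus $\partial X$ runs straight
except at points of $S$. It is therefore a finite union of points of $S$ and
segments joining them, and $X$ is a region with its vertices in $S$.

For the second claim, $P$-convexity gives $\partial Y\subseteq X$. Each point of
$Y$ lies on a segment of $Y$ with ends on $\partial Y$, so $Y\subseteq X$.
\end{proof}

A \emph{half-plane at $x$} is an open half-plane with $x$ on its boundary.

\begin{lemma}\label{lem:surround}
If $x\in P^o$ sees a point of $S$ in every half-plane at $x$, then
$x\in\hull S^o$.
\end{lemma}

\begin{proof}
The set $Y=\hull{S\cup\{x\}}$ is convex near $x$ and contains a segment from $x$
into every half-plane at $x$. Hence $x\in Y^o$, and $x$ is not a vertex of $Y$.
By Lemma~\ref{lem:hull}, $Y$ is then a region with its vertices in $S$, and so
$Y\subseteq\hull S$.
\end{proof}

Given a half-plane $H$ at $x$, we may reflect the coordinate axes so that
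\[
H=\{f>0\},\qquad f(y)=\alpha(x_1-y_1)+\beta(x_2-y_2),\qquad
\alpha,\beta\ge0,\quad\alpha+\beta=1 .
\]
In these coordinates, let $Q$ be the square $x-[0,1]^2$ and let $z$ be the
unique lattice point of $x-(0,1]^2$. Then $0\le f\le1$ on $Q$, and
$z\in Q\cap H$.

\begin{lemma}\label{lem:stairs}
Suppose that $S\supseteq S_P$, $x\in P^o$ and $Q^o\subseteq P^o$. Then $x$ sees
a point of $S$ in $H$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[fill=black!7] (-2,2)--(-1.2,-0.4)--(2.2,-2.4)--(4.6,-1.3)--cycle;
\filldraw[fill=black!22] (-0.4,-0.3) rectangle (0.6,0.7);
\foreach \i in {-2,...,5} \foreach \j in {-2,...,2}
  \fill[black!45] (\i,\j) circle (0.7pt);
\draw[dashed] (-2.5,2.25)--(5.5,-1.75) node[right] {$f=0$};
\draw[dashed] (-2.5,0.75)--(4.4,-2.7) node[right] {$f=1$};
\draw[very thick,->] (0,0)--(1,0)--(1,-1)--(3,-1)--(3,-2)--(4,-2);
\draw (2.2,-2.4)--(3,0);
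\fill (0.6,0.7) circle (1.6pt) node[above right] {$x$};
\fill (0,0) circle (1.6pt) node[above] {$z$};
\fill (2,-1) circle (1.6pt) node[above] {$a$};
\fill (3,-1) circle (1.6pt) node[right] {$b$};
\fill (2.667,-1) circle (1.6pt) node[above left] {$c$};
\fill (2.2,-2.4) circle (1.6pt) node[below] {$p$};
\fill (3,0) circle (1.6pt) node[above] {$v$};
\node at (-0.7,0.45) {$Q$};
\node at (0.35,-1.0) {$K$};
\end{tikzpicture}
\caption{If $p$ were rounded to a point $v$ outside $H$, the staircase from $z$
would lead to a nearer visible lattice point $a$.}
\label{fig:stairs}
\end{figure}

\begin{proof}
Suppose that it does not (see Figure~\ref{fig:stairs}).

\emph{A convex cap.} Follow each ray from $x$ into $H$ up to its first point on
$\partial P$. This point is not in $S$, so near it $P$ is a half-plane or a
convex wedge, which the ray reaches from the interior. As the ray turns, the
point therefore moves continuously along $\partial P$ and passes only convex
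vertices. Hence the rays sweep out a polygon $K\subseteq P$, which we take
closed, with no angle greater than $\pi$. This polygon is convex, contains $Q$,
and coincides with $P$ near every point of $K\cap H$.

Let $p$ be a vertex of $K$ that maximises $f$. Then $f(p)\ge1$, and $p$ is a
vertex of $P$. It sees $z$, so $v=v_P(p)$ exists and belongs to $S$. The segment
$pv$ lies in $P$, so it cannot leave $K$ while it is in $H$. As $x$ sees all of
$K$, we must have $v\notin H$. Thus $pv$ cuts across the whole strip
$\Sigma=\{0<f\le1\}$, and $pv\cap\Sigma\subseteq K$.

\emph{A staircase.} The strip has direction $t=(\beta,-\alpha)$. Exchanging the
two coordinates reverses $t$, so we may assume that the ray from $z$ in
direction $t$ meets $pv$. Starting at $z$, take a unit step to the right
whenever $f>\alpha$, and a unit step down otherwise. These steps change $f$ by
$-\alpha$ and by $1-\alpha$, so the walk stays in $\Sigma$. It never gets to the
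left of $Q$ or above $Q$, so it stays in the half-strip swept by $Q$ in
direction $t$. Being unbounded, it meets $pv$.

Let $c$ be the first meeting point, and let $ab$ be the step containing it, with
$c\ne b$. The ray from $a$ in direction $-t$ meets $Q$, and the ray from $a$ in
direction $t$ meets $pv\cap\Sigma$. Both sets lie in $K$, so $a\in K$ and $p$
sees $a$. The lattice point $v$ is neither $a$ nor $b$, because
$v\notin\Sigma$, so its distance from the unit segment $ab$ is at least $1$.
Hence
\[
\|p-a\|\le\|p-c\|+\|c-a\|<\|p-c\|+1\le\|p-c\|+\|c-v\|=\|p-v\|,
\]
which contradicts the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
The set $S_P$ consists of at most $|P|$ lattice points, so Lemma~\ref{lem:hull}
gives 1), 2) and 4). Being $P$-convex, $\inn P$ is convex near every point near
which $P$ is convex. A concave vertex of $\inn P$ is thus a vertex of $P$, and
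it is concave in $P$ because $\inn P\subseteq P$. This is 5).

If $x\in P$ and $d_\infty(x,\partial P)\ge1$, then Lemma~\ref{lem:stairs}
applies to every half-plane at $x$, and Lemma~\ref{lem:surround} gives
$x\in\inn P^o$. So every point of the compact set $P\setminus\inn P^o$ is at
$d_\infty$-distance less than $1$ from $\partial P$, hence at Euclidean distance
less than $\sqrt2$. In the other direction, $(P^o)^C$ lies in the closure of
$\inn P^C$. This is 3).
\end{proof}

\subsection{Outer Intersection}\label{sec:outer}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Consider a vertex of $R$ at a non-lattice point $y$. Since $I$ covers the
non-lattice vertices of $P$, the point $y$ lies inside an edge of $I$. The
sector of this vertex is on one side of that edge, so its angle is less than
$\pi$. Both $P$ and $I$ are convex near $y$, so the sector is bounded by one
edge of $P$ and one edge of $I$, and this pair determines it. Thus $R$ satisfies
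$(*)$ and has at most $h$ non-lattice vertices. In particular, the three lemmas
apply to $R$ and $S$.

\emph{Properties 1) and 2).} The hull $\inn R$ contains the corners of $W$,
hence its sides, and hence all points of $W$ within distance $2$ of a side. So
$\out P$ is compact and at distance at least $2$ from $\partial W$. It contains
$P$ because $\inn R^o\subseteq U$. By Lemma~\ref{lem:hull}, near a point of the
plane not occupied by $S$, the set $\inn R^o$ is a disc or a union of at most
two disjoint open half-discs. So $\out P$ is a region whose vertices all lie at
points of $S$.

\emph{Property 3).} Suppose that $x\in\out P$ and $d_\infty(x,P)\ge1$. Every
point of a pixel is at $d_\infty$-distance less than $1$ from $P$, so $x\in U$.
Let $H$ be a half-plane at $x$, with $Q$ and $z$ as above. Then $Q^o$ misses
$P$.

If $Q^o$ also misses $I$, then $x$ sees a point of $S$ in $H$ by
Lemma~\ref{lem:stairs}. Otherwise some pixel meets $Q^o$. A closed interval with
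integer ends that meets $(x_i-1,x_i)$ contains $z_i$, so $z$ is a corner of this
pixel. The open segment $xz$ lies in $Q^o$, so it misses $P$. It also lies in
the open cell $z+(0,1)^2$, which misses $I$ because its closure contains
$x\notin I$. Hence $x$ sees a point of $S$ in $H$ in this case too, namely $z$.

Lemma~\ref{lem:surround} now gives $x\in\inn R^o$, a contradiction. So
$d_\infty(x,P)<1$ throughout the compact set $\out P$, and 3) follows.

\emph{Property 4).} Apart from the corners of $W$, the points of $S$ lie at the
$|P|-k$ lattice vertices of $P$, at the at most $4k$ pixel corners, and at the
roundings of the at most $h$ non-lattice vertices of $R$. Hence
$|\out P|\le|P|+3k+h$.

Suppose that equality holds and that an edge of $P$ has a non-lattice end $q$.
Then all the points just counted are distinct and occupied by $S$. So the pixel
of $q$ is a square that meets no other pixel, contains no other vertex of $P$,
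and has no corner in $P^o$. The edge from $q$ therefore meets a side $ab$ of
this square. Take an edge of $P$ that meets $ab$ as near to $a$ as possible.
Either this pair of edges gives no non-lattice vertex of $R$, or it gives one
that sees $a$ at distance less than $1$ and is therefore rounded to $a$ or $b$.
In both cases the count was too large, a contradiction.
\end{proof}

\section{Conclusion}

Both rounding theorems follow from the minimality of a relative convex hull and
from one walk along a digital line. The proofs use only condition $(*)$, so they
apply unchanged to the intersection of any finite number of lattice regions.
They also show that the error of $\inn P$ and of $\out P$, as defined here, is
less than $1$ in the maximum norm. We have not considered how fast the roundings
can be computed; algorithms and running times are given in~\cite{dg}.

\end{document}
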